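\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ma}{\mathcal M(\mathcal A)}
\newcommand{\TA}{\mathcal T(\mathcal A)}
\newcommand{\Imin}{I_{\mathrm{min}}}
\newcommand{\Icon}{I_{\mathrm{cont}}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Corona algebras without minimal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a simple, $\sigma$-unital, non-unital, non-elementary C*-algebra, and let $\Imin$ be the intersection of the ideals of $\Ma$ strictly larger than $\A$. Lin proved that $\Imin\ne\A$ when $\A$ is separable. Kaftal, Ng, and Zhang left open whether this always holds. We show that it does not. We construct two simple unital C*-algebras of density $\aleph_1$, one nuclear and the other with a faithful tracial state. For every $\sigma$-unital, non-unital hereditary subalgebra $\A\neq 0$ of the stabilization of either one:
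\begin{enumerate}
\item[(i)] $\Imin=\A$, and $\Ma/\A$ has no minimal ideal;
\item[(ii)] every nonzero hereditary subalgebra of $\Ma/\A$ has a unital corner with a normalized quasitrace, and so is not even weakly purely infinite;
\item[(iii)] $\A$ does not have continuous scale in the sense of Lin.
\end{enumerate}
In the tracial case $\A$ can be chosen so that the evaluation function of $1_{\Ma}$ is finite and continuous.
\end{abstract}

\maketitle

\section{Introduction}

Extensions of a C*-algebra $\A$ are homomorphisms into the corona algebra $\Ma/\A$, so what can be said about them depends on the ideals and the comparison theory of that algebra. For the compact operators $\K$ the corona is the Calkin algebra. Its simplicity and pure infiniteness underlie the theory of Brown, Douglas, and Fillmore \cite{BDF}.

Let $\A$ be simple, $\sigma$-unital, non-unital, and non-elementary. Lin \cite{LinCont, LinSimple} proved that the corona keeps both properties exactly when $\A$ has continuous scale. Kucerovsky and Perera \cite{KP}, Kucerovsky, Ng, and Perera \cite{KNP}, and Kaftal, Ng, and Zhang \cite{KNZPI} showed that, under regularity hypotheses, pure infiniteness alone corresponds to quasicontinuity of the scale. Ng and Wang \cite{NW} have recently classified a large class of extensions in that setting.

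Beneath these results lies a fact that needs no regularity. If $\A$ is separable, then $\Ma/\A$ has a smallest nonzero ideal $\Imin/\A$, which is simple and purely infinite. So every nonzero ideal of the corona contains a piece resembling the Calkin algebra. The smallest ideal was found by Lin for AF algebras \cite{LinAF}, by Lin and Zhang for certain algebras with property (SP) \cite{LZ}, and by Lin in the general separable case \cite{LinCont}. Kaftal, Ng, and Zhang \cite{KNZMin} proved that $\Imin/\A$ is simple and purely infinite whenever it is nonzero. They also proved that it is nonzero for many non-separable algebras, including those with strict comparison and the one obtained from R{\o}rdam's non-separable example \cite{Ror}. They left open whether $\Imin=\A$ can occur; see \cite[Introduction]{KNZMin} and \cite[\S2.2]{KNZPI}.

The purpose of this paper is to show that it can, and that pure infiniteness can then be absent from every ideal of the corona (Theorem \ref{T:main}).

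We first isolate a strong failure of comparison, which we call having \emph{independent subprojections} (Definition \ref{D:indep}). It says that below any sequence of nonzero positive elements there are projections, none of which can be absorbed by the others. In Theorem \ref{T:corona} we show that this rules out both minimal ideals and purely infinite ideals in the corona. We then construct a nuclear algebra with this property (Theorem \ref{T:nuclear}) and a stably finite one (Theorem \ref{T:finite}). The latter yields an algebra $\A$ with $\Imin=\A$ and $\Icon=\Ma$ (Corollary \ref{C:scale}). No set-theoretic hypothesis is needed.

Both constructions use an idea of Villadsen \cite{Vil}. The point evaluations that make an algebra simple are tensored with fresh line bundles, so that an Euler class obstruction survives. The nuclear construction also uses R{\o}rdam's device of fixing only finitely many coordinates at a time, together with a matching argument \cite{Ror}. Its simplicity is proved as for $\mathcal O_\infty$ and the algebras of Kumjian \cite{Kum}. The new step is to run uncountably many evaluations side by side while keeping them independent. In the presence of a trace they cannot have orthogonal ranges, and in the second construction they share countably many matrix blocks.

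The scope of the result is limited in two ways. The examples are necessarily non-separable, so they mark the boundary of the existing theory and do not alter it in the separable case. Also, we have not been able to make a single example both nuclear and stably finite.

Sections 2 and 3 contain background on Cuntz subequivalence and on line bundles. Section 4 relates independent subprojections to the ideals of $\Ma$. The two algebras are built in Sections 5 and 6, and the main theorem is assembled in Section 7.

\section{Notations and preliminaries}

\subsection{Cuntz subequivalence and quasitraces}
Ideals are closed and two-sided, and $\mathbb N=\{1,2,\dots\}$. For positive elements $a,b$ in the stabilization of a C*-algebra, $a\preceq b$ means that $x_n^*bx_n\to a$ for some sequence $x_n$. We write $m\cdot a$ for the direct sum of $m$ copies of $a$, and $\Her(a)$ for the hereditary subalgebra generated by $a$. The following facts are standard; see \cite{KR00} and \cite[\S2]{KNZMin}.

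\begin{lemma}\label{L:Cuntz}
Let $p,r$ be projections and let $a,b$ be positive elements.
\begin{enumerate}
\item[(i)] If $px^*axp\ge\delta p$ for some $x$ and some $\delta>0$, then $p\preceq a$. If $p\preceq a$, then $p$ is Murray--von Neumann equivalent to a projection in $\Her(a)$.
\item[(ii)] $p$ lies in the ideal generated by $r$ if and only if $p\preceq m\cdot r$ for some $m$.
\item[(iii)] Suppose that the algebra is simple and non-elementary and that $a,b\ne0$. For every $m$ there is a positive $c\ne0$ with $c\preceq a$ and $m\cdot c\preceq b$. Moreover $\Her(b)$ contains a sequence of mutually orthogonal nonzero positive elements.
\end{enumerate}
\end{lemma}

A projection $p$ is properly infinite if $2\cdot p\preceq p$. A C*-algebra is purely infinite if $2\cdot a\preceq a$ for all positive $a$. It is weakly purely infinite if there is an $m$ with $2m\cdot a\preceq m\cdot a$ for all positive $a$ \cite{KR00, KR02}. We will use the following result of Handelman and of Blackadar and Handelman \cite{Han, BH}.

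\begin{theorem}\label{T:BH}
If $\mathcal D$ is a unital C*-algebra and $M_m(\mathcal D)$ is not properly infinite for any $m$, then $\mathcal D$ has a normalized $2$-quasitrace.
\end{theorem}

\subsection{Ideals of the multiplier algebra}
Let $\A$ be simple, $\sigma$-unital, and non-unital, and let $\pi:\Ma\to\Ma/\A$ be the quotient map. Set
$$\Imin:=\bigcap\{\mathcal J\lhd\Ma\mid \A\subsetneq\mathcal J\}.$$
If $\A$ has continuous scale in the sense of Lin, then $\Ma/\A$ is simple \cite{LinCont}.

Let $\TA$ be the simplex of densely defined lower semicontinuous traces on $\A$, normalized on a fixed nonzero positive element of the Pedersen ideal. When $\TA\ne\emptyset$, the ideal $\Icon$ is generated by the $X\in\Ma_+$ whose evaluation function $\tau\mapsto\tau(X)$ is finite and continuous on $\TA$ \cite{KNZMin}.

\section{Preliminaries on sums of line bundles}

Let $\theta^s$ denote the trivial complex vector bundle of rank $s$, and put $\theta=\theta^1$. The tautological line bundle $\zeta$ on $\CP^N$ and its dual $\zeta^*$ both embed in $\theta^{N+1}$. Tensoring the second embedding with $\zeta$, we get isometric embeddings
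\begin{equation}\label{e:embed}
\zeta\subset\theta^{N+1}\quad\text{and}\quad\theta\subset (N+1)\cdot\zeta .
\end{equation}
The next lemma is the obstruction used in \cite{Vil, Ror}, in the form we need.

\begin{lemma}\label{L:Euler}
Let $Y=\prod_{u\in U}\CP^{N_u}$ be a finite product, and let $\zeta_u$ be the tautological bundle of the $u$-th factor. Let
$$\eta=\bigoplus_{j\in J}\ \bigotimes_{u\in U_j}\zeta_u,$$
where $J$ is finite and $U_j\subset U$. Assume that there is a map $r:J\to U$ with $r(j)\in U_j$ for all $j$ and $|r^{-1}(u)|\le N_u$ for all $u$. Then for every $s\ge0$, the bundle $\theta^{s+1}$ does not embed in $\theta^s\oplus\eta$.
\end{lemma}

\begin{proof}
This is clear if $J=\emptyset$, so assume $J\neq\emptyset$. Put $x_u=c_1(\zeta_u)$. The monomials $\prod_u x_u^{n_u}$ with all $n_u\le N_u$ form a basis of $H^*(Y;\mathbb Z)$, and all other monomials vanish. The class
$$c_{|J|}(\eta)=\prod_{j\in J}\sum_{u\in U_j}x_u$$
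is a sum of monomials with nonnegative coefficients. One of them is the basis element $\prod_jx_{r(j)}$, so $c_{|J|}(\eta)\ne0$. If $\theta^s\oplus\eta\cong\theta^{s+1}\oplus\eta'$, then $\eta'$ has rank $|J|-1$ and the same Chern classes as $\eta$. This is impossible.
\end{proof}

\section{Independent subprojections and ideals in $\Ma$}

\begin{definition}\label{D:indep}
A simple unital C*-algebra $\B$ \emph{has independent subprojections} if for every sequence of nonzero elements $a_n\in\B_+$ there are nonzero projections $q_n\in\B$ with $q_n\preceq a_n$ and
\begin{equation}\label{e:indep}
(m+1)\cdot q_N\not\preceq m\cdot(q_m\oplus q_{m+1}\oplus\dots\oplus q_L)\quad\text{whenever }1\le m\le N\le L.
\end{equation}
\end{definition}

Such an algebra is non-elementary, because in a matrix algebra \eqref{e:indep} fails for $m=N=1$ and large $L$. By Lemma \ref{L:Cuntz}(iii), the condition then holds also for sequences of nonzero elements of $(\B\otimes\K)_+$. In particular, every such element dominates a nonzero projection.

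The next two lemmas are routine facts about diagonal series; compare \cite{LinCont, KNZMin}.

\begin{lemma}\label{L:diag}
Let $\A$ be $\sigma$-unital and let $T\in\Ma_+\setminus\A$. There are $\delta>0$ and mutually orthogonal elements $x_n\in\A_+$ with $\|x_n\|>\delta$, such that $X=\sum_nx_n$ converges strictly and $\pi(X)\preceq\pi(T)$.
\end{lemma}

\begin{proof}
Put $\delta=\|\pi(T)\|/2$, and take an approximate identity with $e_{n+1}e_n=e_n$. We choose integers $1<l_1<m_1<l_2<m_2<\cdots$ so that the elements $f_n=e_{m_n}-e_{l_n}$ satisfy
$$\|f_nTf_n\|>\delta,\qquad \|f_nTf_j\|<4^{-n}\quad(j<n).$$
The second condition holds for large $l_n$, since $Tf_j\in\A$ and $f_n=f_n(1-e_{l_n-1})$. The first then holds for large $m_n$. Indeed, $(e_m-e_l)T(e_m-e_l)$ converges strictly as $m\to\infty$ to $(1-e_l)T(1-e_l)$, which has norm at least $2\delta$.

The $f_n$ are mutually orthogonal. Set $x_n=f_nTf_n$. The series $F=\sum f_n$ and $X=\sum x_n$ converge strictly, and $FTF-X=\sum_{j\ne n}f_nTf_j\in\A$. Hence $\pi(X)=\pi(FTF)\preceq\pi(T)$.
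\end{proof}

\begin{lemma}\label{L:tails}
Let $P=\sum p_n$ and $R=\sum r_n$ be strictly convergent series, each of mutually orthogonal projections in $\A$. Suppose that $k\cdot\pi(P)\preceq l\cdot\pi(R)$, and let $m\in\mathbb N$. Then there are $N,L$ with $m\le N\le L$ and
$$k\cdot p_N\preceq l\cdot(r_m\oplus\dots\oplus r_L).$$
\end{lemma}

\begin{proof}
The tail $R_m=\sum_{n\ge m}r_n$ satisfies $\pi(R_m)=\pi(R)$. So there is an $l\times k$ matrix $V$ over $\Ma$ with
$$k\cdot P-V^*(l\cdot R_m)V\in M_k(\A).$$
Since $p_n\to0$ strictly, there is an $N\ge m$ such that $W=V(k\cdot p_N)$ satisfies
$$\|k\cdot p_N-W^*(l\cdot R_m)W\|<1.$$
The entries of $W$ lie in $\A$. Hence the inequality persists when $R_m$ is replaced by $r_m+\dots+r_L$ for large $L$. Now apply Lemma \ref{L:Cuntz}(i).
\end{proof}

\begin{theorem}\label{T:corona}
Let $\B$ have independent subprojections, and let $\A\neq0$ be a $\sigma$-unital, non-unital hereditary subalgebra of $\B\otimes\K$. For every $T\in\Ma_+\setminus\A$ there are projections $R\le P$ in $\Ma\setminus\A$ with $\pi(P)\preceq\pi(T)$ such that:
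\begin{enumerate}
\item[(i)] $(m+1)\cdot\pi(P)\not\preceq m\cdot\pi(P)$ for every $m\in\mathbb N$;
\item[(ii)] $\pi(P)$ does not belong to the ideal generated by $\pi(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta$, $x_n$, and $X$ from Lemma \ref{L:diag}. Choose nonzero projections $q_n\preceq(x_n-\delta)_+$ satisfying \eqref{e:indep}. Each $q_n$ is equivalent to a projection $p_n\in\Her((x_n-\delta)_+)\subset\A$. The $p_n$ are mutually orthogonal and $p_n\le\delta^{-1}x_n$. Hence $P=\sum p_n$ converges strictly and $\pi(P)\preceq\pi(X)\preceq\pi(T)$. All tails of the series have norm one, so $P\notin\A$.

(i) Suppose that $(m+1)\cdot\pi(P)\preceq m\cdot\pi(P)$. Then Lemma \ref{L:tails} gives $m\le N\le L$ with $(m+1)\cdot q_N\preceq m\cdot(q_m\oplus\dots\oplus q_L)$, contrary to \eqref{e:indep}.

(ii) Choose mutually orthogonal nonzero positive elements $b_n\in q_1\B q_1$. By Lemma \ref{L:Cuntz}(iii) and the remarks after Definition \ref{D:indep}, there are nonzero projections $r_n\le p_n$ with $2n\cdot r_n\preceq b_n$. Then $R=\sum r_n$ is a projection in $\Ma\setminus\A$ and $R\le P$.

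Suppose that $\pi(P)$ lies in the ideal generated by $\pi(R)$. Then $\pi(P)\preceq l\cdot\pi(R)$ for some $l$. By Lemma \ref{L:tails} there are $N$ and $L$ with $q_N\preceq l\cdot(r_l\oplus\dots\oplus r_L)$. Therefore
$$2\cdot q_N\preceq\bigoplus_{n=l}^L2l\cdot r_n\preceq\bigoplus_{n=l}^Lb_n\preceq q_1.$$
This contradicts \eqref{e:indep} with $m=1$.
\end{proof}

\section{A nuclear algebra with independent subprojections}

\subsection{Letters and words}
Fix a countable dense set $D_N\subset\CP^N$ for each $N$. We define sets $E_0\subset E_1\subset\cdots$ of \emph{letters}, and an integer $N(e)\in\mathbb N$ for each letter $e$. For a nonempty word $w$, let $N(w)$ be the value of $N$ on its last letter.

Put $E_0=\emptyset$. Let $E_{n+1}$ be the set of all quadruples $e=(\alpha,\nu,F,z)$, where $\alpha<\omega_1$, $\nu\in\mathbb N$, $F$ is a finite (possibly empty) set of nonempty words in the letters of $E_n$, and $z\in\prod_{w\in F}D_{N(w)}$. Define
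\begin{equation}\label{e:capacity}
N(e)=\nu+\sum_{w\in F}N(w).
\end{equation}
We write $\nu(e)$, $F_e$, $z_e$ for the entries of $e$, and $\nu(w)$ for the value of $\nu$ on the last letter of $w$. The set $E=\bigcup_n E_n$ has cardinality $\aleph_1$. The \emph{ancestors} of $e$ are the letters occurring in the words of $F_e$, together with their own ancestors. Each letter has finitely many ancestors.

A nonempty word $w=e_1\cdots e_n$ is \emph{frozen} if $e_{i+1}\cdots e_n\in F_{e_i}$ for some $i<n$. In that case its \emph{parent} is $e_1\cdots e_i$ for the least such $i$. A nonempty word that is not frozen is \emph{free}. Passing repeatedly to parents, every nonempty word $w$ leads to a free prefix $r(w)$ of $w$; if $w$ is free, then $r(w)=w$. Let $C(u)$ be the set of words that lead to $u$ in zero or more steps.

\begin{lemma}\label{L:load}
For every nonempty word $u$ we have $\sum_{w\in C(u)}\nu(w)\le N(u)$. Every word in $C(u)\setminus\{u\}$ ends in an ancestor of the last letter of $u$.
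\end{lemma}

\begin{proof}
Let $e$ be the last letter of $u$. A word with parent $u$ has the form $uv$ with $v\in F_e$, and $N(uv)=N(v)<N(u)$. The set $C(u)$ consists of $u$ and of the sets $C(uv)$ for these words. Both assertions follow by induction on $N(u)$, the first by \eqref{e:capacity}.
\end{proof}

\subsection{The algebra}
Let $X=\prod_w\CP^{N(w)}$, the product being taken over all nonempty words. Let $\zeta_w$ be the tautological bundle of the $w$-th factor. For each letter $e$ define $\lambda_e:X\to X$ by
$$\lambda_e(x)_w=\begin{cases}z_e(w)&w\in F_e,\\ x_{ew}&w\notin F_e.\end{cases}$$
For the empty word put $\lambda_\emptyset=\mathrm{id}$ and $\mathcal L_\emptyset=\theta$, and set recursively
$$\lambda_{we}=\lambda_e\circ\lambda_w,\qquad\mathcal L_{we}=\lambda_w^*\zeta_e\otimes\mathcal L_w.$$
Unwinding the definition, the map $x\mapsto\lambda_w(x)_e$ equals $x\mapsto x_{we}$ if $we$ is free, and it is constant if $we$ is frozen. Therefore
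\begin{equation}\label{e:Lw}
\mathcal L_w\cong\bigotimes\{\zeta_u\mid u\text{ is a free prefix of }w\}.
\end{equation}

Consider the Hilbert $C(X)$-module $\mathcal F=\bigoplus_w\Gamma(\mathcal L_w)$, where $w$ runs over all words. Let $\Omega$ be the constant function $1$ in the summand of the empty word. For $f\in C(X)$, $\xi\in\Gamma(\zeta_e)$, and $\sigma\in\Gamma(\mathcal L_w)$, put
$$f\sigma=(f\circ\lambda_w)\sigma,\qquad T_\xi\sigma=(\xi\circ\lambda_w)\otimes\sigma\in\Gamma(\mathcal L_{we}).$$
These are adjointable operators on $\mathcal F$. Let $\B_1$ be the C*-algebra they generate. For $\xi\in\Gamma(\zeta_e)$ and $\xi'\in\Gamma(\zeta_{e'})$ we have
\begin{equation}\label{e:Toeplitz}
fT_\xi=T_{(f\circ\lambda_e)\xi},\qquad T_\xi f=T_{f\xi},\qquad
T_\xi^*T_{\xi'}=\begin{cases}\langle\xi,\xi'\rangle&e=e',\\0&e\ne e'.\end{cases}
\end{equation}
Thus $\B_1$ is the image of the Toeplitz algebra of the C*-correspondence $\bigoplus_e\Gamma(\zeta_e)$ over $C(X)$. The Toeplitz algebra of a correspondence over a nuclear C*-algebra is nuclear \cite[Theorem 7.2]{Kat}. Hence $\B_1$ is nuclear.

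Let $\xi_0,\dots,\xi_{N(e)}$ be the sections of $\zeta_e$ obtained by projecting the standard basis vectors onto it. Then
\begin{equation}\label{e:Pe}
P_e:=\sum_iT_{\xi_i}T_{\xi_i}^*\in\B_1,\qquad\sum_iT_{\xi_i}^*P_eT_{\xi_i}=1,
\end{equation}
and $P_e$ is the projection onto the summands indexed by words ending in $e$. In particular, each $P_e$ is a full projection that commutes with $C(X)$.

\begin{lemma}\label{L:below}
Let $0\ne a\in(\B_1)_+$. There are a countable set $E'\subset E$, a finite set $F$ of nonempty words, and $z\in\prod_{w\in F}D_{N(w)}$ such that $P_e\preceq a$ for every letter $e\notin E'$ with $F_e=F$ and $z_e=z$.
\end{lemma}

\begin{proof}
The set $\B_1\Omega$ contains every $\Gamma(\mathcal L_w)$, by induction on the length of $w$. So it is dense in $\mathcal F$, and there is an $S\in\B_1$ with
$$g:=\langle\Omega,S^*aS\Omega\rangle\ne0.$$
Choose a countable set $E'$ such that $S^*aS$ belongs to the C*-algebra generated by $C(X)$ and the $T_\xi$ with letters in $E'$. By \eqref{e:Toeplitz}, that algebra is the closed span of the products
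$$y=T_{\xi_1}\cdots T_{\xi_k}\,f\,T_{\xi_l'}^*\cdots T_{\xi_1'}^*$$
with letters in $E'$. Let $e\notin E'$. If $k+l>0$, then both $P_eyP_e$ and $\langle\Omega,y\Omega\rangle$ vanish. So in all cases $P_eyP_e=\langle\Omega,y\Omega\rangle P_e$, and consequently
$$P_eS^*aSP_e=gP_e.$$

Since $g$ is a nonzero positive continuous function, there are $\delta>0$, $F$, and $z$ as in the statement such that $g(x)\ge\delta$ whenever $x|_F=z$. If $F_e=F$ and $z_e=z$, then $g\circ\lambda_e\ge\delta$, and hence $gP_e\ge\delta P_e$. Thus $P_e\preceq a$ by Lemma \ref{L:Cuntz}(i).
\end{proof}

\begin{theorem}\label{T:nuclear}
$\B_1$ is a simple, unital, nuclear C*-algebra of density $\aleph_1$ with independent subprojections.
\end{theorem}

\begin{proof}
The space $X$ has weight $\aleph_1$, and the $P_e$ are $\aleph_1$ mutually orthogonal nonzero projections. So the density is $\aleph_1$. For given $F$ and $z$ there are uncountably many letters $(\alpha,\nu,F,z)$. Hence $\B_1$ is simple by Lemma \ref{L:below} and \eqref{e:Pe}.

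Let $a_n$ be nonzero positive elements, and let $E_n'$, $F_n$, $z_n$ be given by Lemma \ref{L:below}. Let $E'$ be the countable set consisting of the letters in all the $E_n'$, the letters occurring in all the $F_n$, and their ancestors. Choose $\alpha<\omega_1$ that is not the first entry of any letter in $E'$, and put
$$e_n=(\alpha,n,F_n,z_n),\qquad q_n=P_{e_n}.$$
The $q_n$ are mutually orthogonal and $q_n\preceq a_n$.

Suppose that \eqref{e:indep} fails for some $m\le N\le L$. Then there is a partial isometry $V$ over $\B_1$ with $V^*V=(m+1)\cdot q_N$ and $VV^*\le m\cdot(q_m+\dots+q_L)$. The module $\Gamma(\mathcal L_{e_N})$ is a finitely generated summand of $q_N\mathcal F$. So on $m+1$ copies of it, $V$ is approximated in norm by its components in finitely many summands of $\mathcal F$. This gives a fibrewise injective bundle map
\begin{equation}\label{e:inj}
(m+1)\cdot\mathcal L_{e_N}\longrightarrow m\cdot\mathcal L_{e_N}\oplus\bigoplus_{w\in W}m\cdot\mathcal L_w.
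\end{equation}
Here $W$ is a finite set of words, each ending in one of $e_m,\dots,e_L$, and $W$ does not contain the one-letter word $e_N$.

Let $U=\{r(w)\mid w\in W\}$. We claim that $e_N\notin U$. Otherwise some $w\in W$ would lie in $C(e_N)\setminus\{e_N\}$. By Lemma \ref{L:load} it would end in an ancestor of $e_N$, hence in a letter of $E'$. But no $e_n$ belongs to $E'$.

Restrict \eqref{e:inj} to a copy $Y\subset X$ of $\prod_{u\in U}\CP^{N(u)}$, obtained by fixing all other coordinates. On $Y$ the bundle $\mathcal L_{e_N}=\zeta_{e_N}$ is trivial. By \eqref{e:Lw}, each $\mathcal L_w$ with $w\in W$ restricts to a tensor product of bundles $\zeta_u$, $u\in U$, one of which is $\zeta_{r(w)}$. Since $\nu(w)\ge m$ for $w\in W$, Lemma \ref{L:load} gives
$$m\,|\{w\in W\mid r(w)=u\}|\le\sum_{w\in C(u)}\nu(w)\le N(u)\qquad(u\in U).$$
So Lemma \ref{L:Euler} applies to $\eta=\bigoplus_{w\in W}m\cdot\mathcal L_w|_Y$ with $s=m$, and it contradicts \eqref{e:inj}.
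\end{proof}

\section{A stably finite algebra with independent subprojections}

A simple algebra with a tracial state cannot contain uncountably many mutually orthogonal nonzero projections. So we need a different construction.

\subsection{Generators and relations}
Let $\Qb\subset\mathbb C$ be the field of algebraic numbers. By the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem 2.3.15]{Eng}, a product of $\aleph_1$ countable discrete spaces is separable. For each $d$, choose a countable dense subset of $M_d(\Qb)^{\omega_1}$, where $M_d(\Qb)$ is discrete. List all these functions, each of them infinitely often. We obtain integers $d_k$ and functions $\varphi_k:\omega_1\to M_{d_k}(\Qb)$, for $k\in\mathbb N$, with the following property.
\begin{equation}\label{e:HMP}
\parbox{0.82\textwidth}{Every function from a finite subset of $\omega_1$ to $M_d(\Qb)$ is the restriction of $\varphi_k$ for infinitely many $k$ with $d_k=d$.}
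\end{equation}
Put
$$N_k=k^2d_k,\qquad w_k=2^kd_k(N_k+1),\qquad M_k=w_k(N_k+1).$$

We will introduce generators and relations in stages $n=1,2,\dots$. Split $\omega_1$ into countably many uncountable sets, and let the generators of stage $n$ be distinct elements of the $n$-th set. Then each $\varphi_k$ assigns a matrix to every generator, and hence to every *-polynomial in the generators.

The generators are grouped into \emph{tasks}. A task $t$ has finitely many generators of its own, finitely many relations, and an integer $\kappa(t)$. It also has a *-polynomial $y_t$, with coefficients in $\mathbb Q[i]$, in the generators of earlier stages. We use the following terms.
\begin{itemize}
\item A finite set $F$ of tasks is \emph{closed} if, for each $t\in F$, every generator occurring in $y_t$ belongs to a task in $F$. The smallest closed set containing the tasks whose generators occur in a polynomial $y$ is denoted by $F(y)$.
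\item A \emph{representation} of a closed set $F$ assigns to its generators complex matrices of a common size that satisfy its relations. It is \emph{algebraic} if all entries lie in $\Qb$.
\item A polynomial $y$ is \emph{large} if $\|\rho(y)\|>1$ for some representation $\rho$ of $F(y)$.
\item Recursively, $k$ is \emph{good for $t$} if $k>\kappa(t)$, $\varphi_k$ satisfies the relations of $t$, and $k$ is good for every task in $F(y_t)$. It is \emph{good for $F$} if it is good for every task in $F$.
\end{itemize}

All relations will be polynomial equations and inequalities with coefficients in $\mathbb Q[i]$. So the representations of $F$ of a given size form a semialgebraic set defined over $\mathbb Q$. By the Tarski--Seidenberg transfer principle \cite[Chapter 5]{BCR}, every ball with rational data that meets such a set contains a point of it with real algebraic coordinates. Together with \eqref{e:HMP} this gives:
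\begin{equation}\label{e:good}
\parbox{0.82\textwidth}{The algebraic representations of a closed set $F$ are dense among all its representations of a given size. Each of them is the restriction of $\varphi_k$ for some $k$ that is good for $F$.}
\end{equation}
For the last assertion, take $k>\max_{t\in F}\kappa(t)$ in \eqref{e:HMP}.

At stage $n$, consider each large *-polynomial $y$ over $\mathbb Q[i]$ in the generators of earlier stages that has not been treated before. At stage $1$ these are scalars. For each such $y$ we introduce tasks of two kinds, all with $y_t=y$.
\begin{enumerate}
\item[(P)] For each $\alpha<\omega_1$ and $\nu\in\mathbb N$ there is a task $t=(y,\alpha,\nu)$ with $\kappa(t)=\nu$. It has one generator $q_t$ and the relations
$$q_t=q_t^*=q_t^2,\qquad q_ty^*yq_t\ge q_t.$$
\item[(X)] There is one further task $t$. Using \eqref{e:good}, choose $\kappa=\kappa(t)$ good for $F(y)$ with $\|\varphi_\kappa(y)\|>1$. The task has generators $x_1,\dots,x_{M_\kappa}$ and the relations
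$$\sum_ix_i^*y^*yx_i=1,\qquad\sum_ix_i^*x_i\le1.$$
\end{enumerate}
Each stage has at most $\aleph_1$ generators. Every generator is a contraction in every representation.

\subsection{Bundles of representations}
Fix $K\in\mathbb N$, and put $\mu=\prod_{k\le K}w_k$ and $\mu_k=\mu/w_k$. Let
$$X_K=\prod_{k\le K}(\CP^{N_k})^{\mu_k},\qquad\Lambda_k=\bigoplus_{j\le\mu_k}\zeta_{k,j},\qquad H_k=\mathbb C^{d_k}\otimes\Lambda_k,\qquad H=\bigoplus_{k\le K}H_k,$$
where the $\zeta_{k,j}$ are the tautological bundles of the factors of $X_K$. We call $H_k$ the $k$-th \emph{block}.

By \eqref{e:embed}, $H$ embeds isometrically in a trivial bundle of rank
$$\sum_{k\le K}d_k\mu_k(N_k+1)=\sum_{k\le K}2^{-k}\mu\le\mu.$$
Also by \eqref{e:embed}, $\theta^{\mu_k}$ embeds in $(N_k+1)\cdot\Lambda_k$, and so $\theta^\mu$ embeds in $M_k\cdot\Lambda_k$. Hence for each $k\le K$ there are bundle maps
\begin{equation}\label{e:V}
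V_1,\dots,V_{M_k}:H\to\Lambda_k\quad\text{with}\quad\sum_iV_i^*V_i=1.
\end{equation}
The point is that their number $M_k$ does not depend on $K$.

\begin{lemma}\label{L:model}
Let $F$ be closed, and let $K\ge\kappa(t)$ for all $t\in F$. One can assign to each generator $g$ of $F$ a continuous section $\Phi(g)$ of $\End(H)$ so that the relations of $F$ hold and:
\begin{enumerate}
\item[(i)] if $k\le K$ is good for $t\in F$ and $g$ is a generator of $t$, then $H_k$ reduces $\Phi(g)$, and $\Phi(g)$ acts on it as $\varphi_k(g)\otimes1$;
\item[(ii)] if $t\in F$ is of kind \textup{(P)}, then $\Phi(q_t)$ vanishes on all other blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on the stage of $t$. Write $y=y_t$, and let $G$ be the set of $k\le K$ that are good for $t$. By the inductive hypothesis, if $k\le K$ is good for $F(y)$, then $H_k$ reduces $\Phi(y)$, which acts on it as $\varphi_k(y)\otimes1$. This applies in particular to every $k\in G$.

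If $t$ is of kind (P), let $\Phi(q_t)$ be $\varphi_k(q_t)\otimes1$ on $H_k$ for $k\in G$, and zero on the other blocks. The relations hold block by block.

Let $t$ be of kind (X), and put $\kappa=\kappa(t)$. Let $R$ be the projection onto the sum of the blocks $H_k$ with $k\notin G$. Then $R$ commutes with $\Phi(y)$. The index $\kappa$ is good for $F(y)$ but not for $t$, so $H_\kappa\subset RH$. Choose $\xi\in\mathbb C^{d_\kappa}$ with $\|\xi\|\le1$ and $\|\varphi_\kappa(y)\xi\|=1$, and take the maps $V_i$ of \eqref{e:V} for $k=\kappa$. Let $\Phi(x_i)$ be $\varphi_k(x_i)\otimes1$ on $H_k$ for $k\in G$, and on $RH$ let
$$\Phi(x_i)h=\xi\otimes V_ih\in H_\kappa .$$
Then $R$ commutes with each $\Phi(x_i)$, and (i) holds. The relations hold on the blocks indexed by $G$, by the definition of goodness. For $h\in RH$,
$$\sum_i\|\Phi(y)\Phi(x_i)h\|^2=\sum_i\|\varphi_\kappa(y)\xi\otimes V_ih\|^2=\|h\|^2,\qquad\sum_i\|\Phi(x_i)h\|^2\le\|h\|^2.$$
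So they hold on $RH$ as well.
\end{proof}

\subsection{The algebra}
For a *-polynomial $y$ with complex coefficients in the generators, put
$$\|y\|=\sup\{\|\rho(y)\|\mid\rho\text{ is a representation of }F(y)\}.$$
The supremum is unchanged if $F(y)$ is replaced by a larger closed set $F$. Indeed, representations of $F$ restrict to $F(y)$. Conversely, by \eqref{e:good} the supremum may be computed from the $\varphi_k$ with $k$ good for $F(y)$. By Lemma \ref{L:model} with $K$ large, each such $\varphi_k$ is a direct summand of the restriction to $F(y)$ of a representation of $F$.

Hence $\|\cdot\|$ is a C*-seminorm on the free unital *-algebra on all the generators, and $\|1\|=1$. Let $\B_2$ be the Hausdorff completion. For closed $F$, let $\B_F$ be the unital C*-subalgebra generated by the generators of $F$. The representations of $F$ extend to $\B_F$ and separate its points. So $\B_F$ is residually finite dimensional, and all the relations hold in $\B_2$. The $\B_F$ form a directed family with dense union. Each $\Phi$ in Lemma \ref{L:model} is a representation of $F$ in every fibre, so it extends to a *-homomorphism $\B_F\to\Gamma(\End(H))$.

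\begin{theorem}\label{T:finite}
$\B_2$ is a simple unital C*-algebra of density $\aleph_1$ with independent subprojections. It is an inductive limit of residually finite dimensional C*-algebras, and it has a faithful tracial state.
\end{theorem}

\begin{proof}
Let $a\in(\B_2)_+$ have norm $4$. Choose a *-polynomial $y$ over $\mathbb Q[i]$ with $\|y^*y-a\|<1/2$. Then $y$ is large, and the tasks attached to $y$ give
\begin{equation}\label{e:witness}
\sum_ix_i^*ax_i\ge\tfrac12,\qquad q_taq_t\ge\tfrac12q_t\quad\text{for all }t=(y,\alpha,\nu).
\end{equation}
The first inequality shows that $\B_2$ is simple.

Each $\B_F$ has a tracial state. Extend these to states on $\B_2$ and take a weak* cluster point. This is a tracial state on $\B_2$, and it is faithful by simplicity.

Now let $a_n$ be nonzero positive elements. We may assume that $\|a_n\|=4$. Choose polynomials $y_n$ as above. The set $\bigcup_nF(y_n)$ is countable, so there is an $\alpha<\omega_1$ such that it contains no task of the form $(y,\alpha,\nu)$. Put
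$$t_n=(y_n,\alpha,n),\qquad q_n=q_{t_n}.$$
Then $q_n\preceq a_n$ by \eqref{e:witness}.

Fix $m\le N\le L$, and put $F'=\bigcup_{n\le L}F(y_n)$ and $F_0=F'\cup\{t_1,\dots,t_L\}$. Both sets are closed, and no $t_n$ lies in $F'$. Take a representation $\rho$ of $F'$ and a unit vector $\xi$ with $\|\rho(y_N)\xi\|>1$. Extend $\rho$ to $F_0$ by sending $q_N$ to the projection onto $\mathbb C\xi$ and the other $q_n$ to zero. In particular, $q_N\ne0$. The rank of a projection is locally constant. So by \eqref{e:good} there is an index $k_0$, good for $F_0$, such that
\begin{equation}\label{e:k0}
\varphi_{k_0}(q_N)\text{ has rank one},\qquad\varphi_{k_0}(q_n)=0\quad(n\le L,\ n\ne N).
\end{equation}

Suppose that $(m+1)\cdot q_N\preceq m\cdot(q_m\oplus\dots\oplus q_L)$ in $\B_2$. By approximation and Lemma \ref{L:Cuntz}(i), the same relation holds in $\B_F$ for some closed $F\supset F_0$. Apply Lemma \ref{L:model} to $F$ with $K\ge k_0$, and identify the projections $\Phi(q_n)$ with their range bundles. By that lemma and \eqref{e:k0},
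$$\Lambda_{k_0}\subset\Phi(q_N),\qquad\bigoplus_{n=m}^L\Phi(q_n)\cong\Lambda_{k_0}\oplus\bigoplus_{k\ne k_0}r_k\cdot\Lambda_k.$$
Here $r_k$ is the sum of the ranks of the $\varphi_k(q_n)$, over those $n\in[m,L]$ for which $k$ is good for $t_n$. Such an $n$ satisfies $n=\kappa(t_n)<k$. Hence $r_k\le kd_k$, and $m<k$ whenever $r_k\ne0$. It follows that
$$mr_k\le k^2d_k=N_k\qquad(k\neq k_0).$$

Restrict to a subspace of $X_K$ on which the coordinates $(k_0,j)$ are fixed and all the others vary freely. There $\Lambda_{k_0}\cong\theta^{\mu_{k_0}}$, and we obtain an embedding
$$\theta^{(m+1)\mu_{k_0}}\subset\theta^{m\mu_{k_0}}\oplus\bigoplus_{k\ne k_0}\ \bigoplus_{j\le\mu_k}mr_k\cdot\zeta_{k,j}.$$
This contradicts Lemma \ref{L:Euler}, and \eqref{e:indep} follows.

Finally, $\B_2$ has $\aleph_1$ generators. The tasks $(2,\alpha,1)$ give $\aleph_1$ projections at mutual distance one, since any two of them can be represented by the scalars $0$ and $1$. So the density is exactly $\aleph_1$.
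\end{proof}

\section{Corona algebras without minimal ideals}

Sections 4, 5, and 6 combine to give the main result.

\begin{theorem}\label{T:main}
Let $\B$ be the nuclear algebra $\B_1$ of Theorem \ref{T:nuclear} or the stably finite algebra $\B_2$ of Theorem \ref{T:finite}. Let $\A\ne0$ be any $\sigma$-unital, non-unital hereditary subalgebra of $\B\otimes\K$, for instance $\B\otimes\K$ itself. Then $\A$ is simple and non-elementary, and:
\begin{enumerate}
\item[(i)] $\Imin=\A$;
\item[(ii)] every nonzero ideal of $\Ma/\A$ properly contains another nonzero ideal;
\item[(iii)] every nonzero hereditary subalgebra of $\Ma/\A$ contains a nonzero projection $p$ such that $p(\Ma/\A)p$ has a normalized $2$-quasitrace;
\item[(iv)] no nonzero hereditary subalgebra of $\Ma/\A$, and in particular no nonzero ideal, is purely infinite or weakly purely infinite;
\item[(v)] $\A$ does not have continuous scale.
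\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\B$ is simple and non-elementary, and hence so is $\A$. Let $T\in\Ma_+\setminus\A$, and take $P$ and $R$ from Theorem \ref{T:corona}. Let $J$ be the ideal of $\Ma/\A$ generated by $\pi(R)$. It is nonzero. Since $\pi(R)\le\pi(P)\preceq\pi(T)$ and $\pi(P)\notin J$, it is contained in the ideal generated by $\pi(T)$ and does not contain $\pi(T)$.

(i) The ideal $\pi^{-1}(J)$ properly contains $\A$ and does not contain $T$. So $T\notin\Imin$. As $T$ was arbitrary, $\Imin=\A$.

(ii) Choose $T$ with $\pi(T)$ in the given ideal, and use $J$.

(iii) and (iv). Choose $T$ with $\pi(T)$ in the given hereditary subalgebra. By Lemma \ref{L:Cuntz}(i), that subalgebra contains a projection $p$ equivalent to $\pi(P)$. By Theorem \ref{T:corona}(i), no multiple of $p$ is properly infinite. This gives (iv), and (iii) follows from Theorem \ref{T:BH}.

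(v) By (ii), $\Ma/\A$ is not simple.
\end{proof}

Under strict comparison, $\Imin=\Icon$ \cite[Theorem 5.6]{KNZMin}. Without it the two ideals can be as far apart as possible.

\begin{corollary}\label{C:scale}
There is a simple, $\sigma$-unital, non-unital, non-elementary C*-algebra $\A$ with $\TA\ne\emptyset$ such that $\Imin=\A$ and $\Icon=\Ma$. The evaluation function of $1_{\Ma}$ is finite and continuous, but no nonzero ideal of $\Ma/\A$ is purely infinite.
\end{corollary}

\begin{proof}
Choose nonzero projections $r_n\in\B_2$ with $2^n\cdot r_n\preceq1$. Let $R=\sum_nr_n\otimes e_{nn}\in\mathcal M(\B_2\otimes\K)$, where the $e_{nn}$ are the diagonal matrix units, and put $\A=R(\B_2\otimes\K)R$. Theorem \ref{T:main} applies to $\A$.

Identify the traces on $\A$ with those on $\B_2$, normalized on $r_1$. Then $\TA\neq\emptyset$. Since $1\preceq k\cdot r_1$ for some $k$, we have $\tau(r_n)\le2^{-n}k$ for all $\tau\in\TA$. So $\tau(1_{\Ma})=\sum_n\tau(r_n)$ is a uniformly convergent series of continuous functions of $\tau$. Thus $1_{\Ma}\in\Icon$.
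\end{proof}

\begin{remark}
The density $\aleph_1$ is the least possible, since $\Imin\ne\A$ for separable $\A$ by \cite{LinCont}; see also \cite[Corollary 3.15]{KNZMin}. Examples with $\Imin\ne\Icon$ were obtained from Villadsen algebras in \cite[Theorem 7.8]{KNZMin}. They are separable, so their coronas still have a simple, purely infinite smallest ideal.

The algebras in Theorem \ref{T:main} have property (SP). So the hypothesis that the dimension semigroup is order separable cannot be dropped from the (SP) case of \cite[Corollary 3.15]{KNZMin}.

The algebra $\B_1$ has no tracial state, and we make no claim that $\B_2$ is exact. We do not know whether $\Imin=\A$ can occur for a nuclear stably finite algebra, or for an algebra of real rank zero or of stable rank one.
\end{remark}

\end{document}
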